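\documentclass[10pt,reqno]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amssymb,amsmath,amsthm,shuffle}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{\textbf{Remark}}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\sh}{\shuffle}
\newcommand{\rev}{\overleftarrow}
\newcommand{\wt}{\operatorname{wt}}

\title{A Short Proof that Symmetric MZVs Span All MZVs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yasuda's theorem that every multiple zeta value is a rational linear combination of symmetric multiple zeta values of the same weight. The point is that, by duality, a cyclic rotation of a word changes its regularized multiple zeta value only by symmetric multiple zeta values and products. The same observation gives a closed formula, valid in every depth modulo products, for a multiple zeta value of weight $k$ in terms of at most $k-1$ symmetric multiple zeta values.
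\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Symmetric multiple zeta values (SMZVs) were defined by Kaneko and Zagier \cite{KZ} as real counterparts of finite multiple zeta values. An index is a tuple $\bk=(k_1,\dots,k_r)$ of positive integers; it has depth $r$ and weight $\wt(\bk)=k_1+\dots+k_r$. When $k_r\geq2$, the associated multiple zeta value (MZV) is
$$\zeta(\bk)=\sum_{0<n_1<\dots<n_r}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}}.$$
For an arbitrary index, let $\zeta^*(\bk;T)$ and $\zeta^{\sh}(\bk;T)$ be the stuffle and shuffle regularized polynomials of \cite{IKZ06}. For $\bullet\in\{*,\sh\}$ we abbreviate $\zeta^\bullet(\bk;0)$ to $\zeta^\bullet(\bk)$, with the value $1$ on the empty index. The $\bullet$-SMZV is the real number
\begin{equation}\label{eq:def}
\zeta_S^\bullet(\bk)=\sum_{i=0}^{r}(-1)^{k_{i+1}+\dots+k_r}\zeta^\bullet(k_1,\dots,k_i)\,\zeta^\bullet(k_r,\dots,k_{i+1}).
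\end{equation}
(Any other value of $T$ gives the same number \cite{KZ}.) Write $\cZ_k$ for the $\Q$-span of the MZVs of weight $k$, and $\cZ_k^{S,\bullet}$ for that of the $\bullet$-SMZVs of weight $k$, with $\cZ_0=\cZ_0^{S,\bullet}=\Q$. Since $\cZ_i\cdot\cZ_j\subset\cZ_{i+j}$, the space $\cZ_k$ contains $\cZ_k^{S,\bullet}$ as well as the space of products
$$\cZ_k^+=\sum_{0<i<k}\cZ_i\cdot\cZ_{k-i}.$$

The Kaneko--Zagier conjecture predicts that sending each finite multiple zeta value to the SMZV with the same index defines an isomorphism onto the algebra of MZVs modulo $\zeta(2)$. For this map to be onto, there must be enough SMZVs, and Yasuda showed that there are.

\begin{thm}[Theorem 6.1 in \cite{Yas16}]\label{thm:main}
The equality $\cZ_k=\cZ_k^{S,*}$ holds for every $k\geq0$.
\end{thm}

We know of three earlier proofs. Yasuda argues by induction on weight and depth, after computing certain auxiliary values $\zeta^{\natural,\mathcal F}(\bk)$ modulo products and lower depth. Kina \cite{Kin26} starts from Bouillot's reduction of multitangent functions \cite{Bou14} and Hirose's theorem connecting them with SMZVs \cite{Hir24}, and derives a chain of functional and differential equations for generating functions. Seki \cite{Sek26} obtains the shuffle version of the theorem as a by-product of a much stronger basis theorem, using associators and $2$-adic estimates.

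The proof given here works directly with words in two letters $x,y$. Modulo products, an SMZV is the change in a regularized MZV when an initial $y$ is moved to the end of the word. Duality exchanges the two letters, so moving an initial $x$ also produces an SMZV. Modulo SMZVs and products, regularized MZVs are therefore invariant under all rotations of words, and shuffling with the single letter $y$ then shows that MZVs vanish.

Section~\ref{sec:proof} contains the whole proof. In Section~\ref{sec:explicit}, which is not needed for Theorem~\ref{thm:main}, we turn the argument into a closed formula.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Notation and standard facts}

Put $\fH=\Q\langle x,y\rangle$ and $\fH^0=\Q+y\fH x$. We identify the index $(k_1,\dots,k_r)$ with the word $yx^{k_1-1}\cdots yx^{k_r-1}$, so that the indices of weight $k\geq 1$ are exactly the words of length $k$ beginning with $y$. For a word $w$, let $|w|$ be its length, $\rev{w}$ its reversal, and $\tau(w)$ the word obtained from $\rev{w}$ by exchanging $x$ and $y$. The shuffle product is given by $1\sh w=w\sh1=w$ and
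$$au\sh bv=a(u\sh bv)+b(au\sh v)\qquad(a,b\in\{x,y\}).$$

By the iterated integral representation, $\zeta\colon\fH^0\to\R$ is a homomorphism for $\sh$. Moreover, $(\fH,\sh)$ is the polynomial ring in $x$ and $y$ over $(\fH^0,\sh)$; see \cite{IKZ06} and \cite[Theorem 6.1]{Reu93}. Hence $\zeta$ has a unique extension to a homomorphism
$$Z\colon(\fH,\sh)\to\R\quad\text{with}\quad Z(x)=Z(y)=0.$$
It sends words of length $k$ into $\cZ_k$, and $Z(\bk)=\zeta^{\sh}(\bk)$ for every index $\bk$. We use three further standard facts.

\begin{thm}[\cite{Zag94}, Theorem 1 in \cite{IKZ06}, and Proposition 8 in \cite{KZ}, respectively]\label{thm:standard}\leavevmode
\begin{enumerate}
\item \textup{(Duality)} $\zeta(\tau(w))=\zeta(w)$ for every word $w\in\fH^0$.
\item \textup{(Regularization)} $\zeta^{\sh}(\bk;T)=\rho(\zeta^*(\bk;T))$, where $\rho$ is the $\R$-linear map on $\R[T]$ determined by
$$\rho(e^{Tt})=e^{Tt}\exp\Bigl(\sum_{n\geq2}\frac{(-1)^n}{n}\zeta(n)t^n\Bigr).$$
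\item \textup{(Stuffle product)} $\zeta_S^*$ is a homomorphism for the stuffle product. Thus $\cZ_i^{S,*}\cdot\cZ_j^{S,*}\subset\cZ_{i+j}^{S,*}$.
\end{enumerate}
\end{thm}

Part (1) is the substitution $t\mapsto1-t$ in the iterated integral. Part (3) holds because \eqref{eq:def} is the convolution of two characters of the stuffle Hopf algebra \cite{Hof00}. The following routine consequences are well known; we include their proofs for completeness. \emph{From now on, $k\geq2$, and $\equiv$ means congruence modulo $\cZ_k^+$.}

\begin{lem}\label{lem:basic}
Let $w$ be a word of length $k$, and let $\bk\neq(1,\dots,1)$ be an index of weight $k$. Then
$$\textup{(a)}\ \ Z(\tau(w))=Z(w),\qquad
\textup{(b)}\ \ (-1)^kZ(\rev{w})\equiv-Z(w),\qquad
\textup{(c)}\ \ \zeta^*(\bk)\equiv Z(\bk).$$
\end{lem}

\begin{proof}
(a) The map $Z\circ\tau$ is a shuffle homomorphism which kills $x$ and $y$, and it agrees with $\zeta$ on $\fH^0$ by duality. Hence it equals $Z$.

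(b) Write $w=a_1\cdots a_k$. Put $P_i=a_i(a_{i-1}\cdots a_1\sh a_{i+1}\cdots a_k)$ for $1\leq i\leq k$, and $P_0=P_{k+1}=0$. The definition of $\sh$ gives
\begin{equation}\label{eq:telescope}
a_i\cdots a_1\sh a_{i+1}\cdots a_k=P_i+P_{i+1}\qquad(0\leq i\leq k).
\end{equation}
So $Z(P_{i+1})\equiv-Z(P_i)$ for $0<i<k$. As $P_1=w$ and $P_k=\rev{w}$, the claim follows.

(c) By construction, $\zeta^*(\bk;T)=\sum_{j=0}^{m}c_jT^j$ with $c_j\in\cZ_{k-j}$, where $m<k$ is the number of $1$'s at the end of $\bk$. The constant term $\gamma_j$ of $\rho(T^j)$ lies in $\cZ_j$, and $\gamma_0=1$. Hence $Z(\bk)-\zeta^*(\bk)=\sum_{j=1}^{m}c_j\gamma_j\in\cZ_k^+$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

As in \cite{Yas16} and \cite{Kin26}, induction on the weight reduces the problem to a statement modulo products.

\begin{thm}\label{thm:mod-products}
For $k\geq2$ and $\bullet\in\{*,\sh\}$, we have $\cZ_k=\cZ_k^{S,\bullet}+\cZ_k^+$.
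\end{thm}

To deduce Theorem~\ref{thm:main}, note that it holds in weight $0$ by definition and in weight $1$ because $\cZ_1=0$. If it holds in all weights below $k$, then $\cZ_k^+\subset\cZ_k^{S,*}$ by Theorem~\ref{thm:standard}\,(3), and Theorem~\ref{thm:mod-products} gives $\cZ_k=\cZ_k^{S,*}$.

\begin{proof}[Proof of Theorem \ref{thm:mod-products}]
For a word $W$ of length $k$, let $f(W)$ be the class of $Z(W)$ in the $\Q$-vector space $\cZ_k/(\cZ_k^{S,\bullet}+\cZ_k^+)$. It is enough to show that $f(yw)=0$ for every word $w$ of length $k-1$. Let $\sigma$ denote the rotation which moves the first letter of a word to its end.

\smallskip
\emph{Step 1: moving $y$.} We claim that $f(yw)=f(wy)$. This is trivial if $w=y^{k-1}$, so suppose that $w\neq y^{k-1}$. If $yw$ is the index $(k_1,\dots,k_r)$, then $(k_r,\dots,k_1)$ is the word $y\rev{w}$, which is the reversal of $wy$. The terms of \eqref{eq:def} with $0<i<r$ are products. Hence Lemma~\ref{lem:basic}\,(c) and (b) give
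\begin{equation}\label{eq:move-y}
\zeta_S^\bullet(yw)\equiv Z(yw)+(-1)^kZ(y\rev{w})\equiv Z(yw)-Z(wy),
\end{equation}
which proves the claim.

\smallskip
\emph{Step 2: moving $x$.} By Lemma~\ref{lem:basic}\,(a),
\begin{equation}\label{eq:move-x}
Z(xw)-Z(wx)=Z(\tau(w)y)-Z(y\tau(w)).
\end{equation}
Step 1, applied to $\tau(w)$, now gives $f(xw)=f(wx)$. Thus $f$ is invariant under $\sigma$, and so under every rotation.

\smallskip
\emph{Step 3: shuffling with $y$.} The product $y\sh w$ is the sum of the words $uyv$ over the $k$ factorizations $w=uv$, and $Z(y\sh w)=Z(y)Z(w)=0$. Rotating each $uyv$ into $yvu$, and using $\sigma^{k-1}(w)=w$, we obtain
\begin{equation}\label{eq:key}
0=\sum_{uv=w}f(yvu)=f(yw)+\sum_{i=0}^{k-2}f\bigl(y\,\sigma^i(w)\bigr).
\end{equation}
The last sum runs over a full period of $\sigma$, so it does not change when $w$ is replaced by $\sigma(w)$. Since \eqref{eq:key} holds for every $w$, neither does $f(yw)$. All $k$ terms on the right of \eqref{eq:key} are therefore equal, and $kf(yw)=0$.
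\end{proof}

\begin{remark}
The congruence \eqref{eq:move-y} is not new. It is the reduction modulo products of the known description of SMZVs as coefficients of $\Phi^{-1}y\Phi$, where $\Phi$ is the Drinfeld associator (see \cite{Jar14}). A cyclic symmetry also appears in \cite{Kin26}: there it permutes the entries of an index and is deduced from Hirose's theorem. Step 3 takes the place of the lemma on polynomials with which Kina concludes, following \cite[Lemma 6.6]{Yas16}, and which likewise ends in a division by the weight. What we have not found in earlier work is Step 2, which yields the rotation invariance of words directly.

As for the relations used, both Kina's proof and ours rest on the extended double shuffle relations and duality, but ours dispenses with the theorems of Bouillot and Hirose. For $\bullet=\sh$, the proof of Theorem~\ref{thm:mod-products} uses only the shuffle product and duality. Yasuda's proof does not use duality and so, unlike ours, applies as it stands to the formal MZVs defined by the extended double shuffle relations (see \cite{BR26}).
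\end{remark}

\section{A closed expression for MZVs in terms of SMZVs}\label{sec:explicit}

Kina \cite[Section 3]{Kin26} gives an algorithm which expresses an MZV of weight $k$ and depth $r$ through products and $\sh$-SMZVs of depths $r$ and $k-r$, with coefficients in $\frac1k\mathbb{Z}$, and works it out for $r\leq2$. Modulo products, an expression of this kind can be written down in every depth. For a word $w$ of length $k-1$, set
$$\delta(yw)=\zeta_S^{\sh}(yw),\qquad\delta(xw)=-\zeta_S^{\sh}(y\tau(w)).$$

\begin{thm}\label{thm:explicit}
For every word $W$ of length $k\geq2$, we have
$$Z(W)\equiv\frac1k\sum_{i=0}^{k-2}(k-1-i)\,\delta(\sigma^i(W))\pmod{\cZ_k^+}.$$
If $W$ is an index of depth $r$, then each SMZV on the right has depth $r$ or $k-r$.
\end{thm}

\begin{proof}
For $\bullet=\sh$, the congruence \eqref{eq:move-y} does not use Lemma~\ref{lem:basic}\,(c), so it also holds for $w=y^{k-1}$. Together with \eqref{eq:move-x}, it shows that $Z(V)-Z(\sigma(V))\equiv\delta(V)$ for every word $V$ of length $k$. Hence
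$$Z(W)-Z(\sigma^j(W))\equiv\sum_{i=0}^{j-1}\delta(\sigma^i(W)).$$
Summing over $0\leq j\leq k-1$ and applying Lemma~\ref{lem:cyclic} below, we obtain the formula. The assertion on depths follows by counting the letters $y$.
\end{proof}

The next lemma is the dual form of the familiar fact that a homogeneous Lie polynomial of degree at least two is a sum of commutators.

\begin{lem}\label{lem:cyclic}
For every word $W$ of length $k\geq2$, we have $\sum_{j=0}^{k-1}Z(\sigma^j(W))\equiv0$.
\end{lem}

\begin{proof}
Write $W=aw$ with $a$ a letter. The $k$ rotations of $W$ are the words $vau$ with $uv=w$. The congruence $Z(P_1)\equiv(-1)^{i}Z(P_{i+1})$ from the proof of Lemma~\ref{lem:basic}\,(b), applied to the word $vau$ with $i=|v|$, gives
$$\sum_{uv=w}Z(vau)\equiv Z\Bigl(a\sum_{uv=w}(-1)^{|v|}\,(\rev{v}\sh u)\Bigr).$$
The alternating sum of the identities \eqref{eq:telescope} for the nonempty word $w$ is $\sum_{uv=w}(-1)^{|u|}\,(\rev{u}\sh v)=0$. Reversing all words in this equality shows that the inner sum above vanishes.
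\end{proof}

\begin{example}
Taking $W=yx^{k-1}$, we find
$$k\,\zeta(k)\equiv(k-1)\zeta_S^{\sh}(k)-\sum_{i=1}^{k-2}(k-1-i)\,\zeta_S^{\sh}(\{1\}^{i-1},2,\{1\}^{k-1-i}),$$
where $\{1\}^n$ stands for $n$ consecutive $1$'s. The words $yxyxx$ and $yyxyx$ give, modulo $\Q\,\zeta(2)\zeta(3)$,
\begin{align*}
5\,\zeta(2,3)&\equiv4\zeta_S^{\sh}(2,3)-3\zeta_S^{\sh}(2,1,2)+2\zeta_S^{\sh}(3,2)-\zeta_S^{\sh}(2,2,1),\\
5\,\zeta(1,2,2)&\equiv4\zeta_S^{\sh}(1,2,2)+3\zeta_S^{\sh}(2,2,1)-2\zeta_S^{\sh}(3,2)+\zeta_S^{\sh}(2,1,2).
\end{align*}
\end{example}

\begin{thebibliography}{IKZ06}

\bibitem[BR26]{BR26}
H.~Bachmann and Risan, \emph{Formal finite multiple zeta values}, preprint, arXiv:2608.15480.

\bibitem[Bou14]{Bou14}
O.~Bouillot, \emph{The algebra of multitangent functions}, J. Algebra \textbf{410} (2014), 148--238.

\bibitem[Hir24]{Hir24}
M.~Hirose, \emph{Multitangent functions and symmetric multiple zeta values}, preprint, arXiv:2402.13902.

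\bibitem[Hof00]{Hof00}
M.~E.~Hoffman, \emph{Quasi-shuffle products}, J. Algebraic Combin. \textbf{11} (2000), 49--68.

\bibitem[IKZ06]{IKZ06}
K.~Ihara, M.~Kaneko, and D.~Zagier, \emph{Derivation and double shuffle relations for multiple zeta values}, Compos. Math. \textbf{142} (2006), 307--338.

\bibitem[Jar14]{Jar14}
D.~Jarossay, \emph{Adjoint cyclotomic multiple zeta values and cyclotomic multiple harmonic values}, preprint, arXiv:1412.5099.

\bibitem[KZ]{KZ}
M.~Kaneko and D.~Zagier, \emph{Finite multiple zeta values}, to appear in the Proceedings of the 17th MSJ-SI.

\bibitem[Kin26]{Kin26}
K.~Kina, \emph{An explicit expression for MZVs in terms of symmetric MZVs}, preprint, arXiv:2607.05795.

\bibitem[Reu93]{Reu93}
C.~Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem[Sek26]{Sek26}
S.~Seki, \emph{On Zhao's conjectural basis for finite multiple zeta values}, preprint, arXiv:2611.18536.

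\bibitem[Yas16]{Yas16}
S.~Yasuda, \emph{Finite real multiple zeta values generate the whole space $Z$}, Int. J. Number Theory \textbf{12} (2016), 787--812.

\bibitem[Zag94]{Zag94}
D.~Zagier, \emph{Values of zeta functions and their applications}, First European Congress of Mathematics, Vol.~II, Progr. Math. \textbf{120}, Birkh\"auser, 1994, 497--512.

\end{thebibliography}

\end{document}
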